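# Optimal rates for sparse instrumental variables regression with an unrestricted first stage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear instrumental variables regression with $p$ possibly endogenous regressors, $d$ instruments and an $s$-sparse coefficient vector. Let $\Psi=E[ZX^\top]$, let $\lambda$ be the restricted eigenvalue of $\Psi^\top\Psi$, and put $h=s\log(ep/s)$. For sub-Gaussian data with error variance $\sigma^2$, the minimax $\ell_2$ error is of order $\sigma\varepsilon_*(\lambda,h)$, where

$$\varepsilon_*(\lambda,h)=\sqrt{\frac{h}{n\lambda}}+\frac{\sqrt{dh}}{n\lambda},$$

whenever $\varepsilon_*$ is below a constant. Otherwise uniformly consistent estimation is impossible. If the restricted condition number is bounded, a self-tuned estimator computed by convex programming attains this rate. It also retains, up to constants, the sparse-case bound of Gautier and Rose. We construct identification-robust confidence sets of optimal diameter. Our polynomial-time version needs an extra factor $\sqrt s$ in the identification condition, and this exponent cannot be lowered under the planted clique hypothesis.

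## 1. Known results and what is new

We observe $n$ independent copies of $(Y,X,Z)\in\mathbb R\times\mathbb R^p\times\mathbb R^d$ with

$$Y=X^\top\beta+U,\qquad E[ZU]=0. \tag{1}$$

### Known results

The main theorem of Gautier and Rose [GR, Theorem 3.1] concerns the STIV estimator, which goes back to Gautier and Tsybakov. Take standardized variables, $S=\operatorname{supp}\beta$ and a homogeneous loss $\ell$. With high probability,

$$\ell(\hat\beta_{\rm STIV}-\beta)\lesssim\frac{r\sigma}{\kappa_\ell}\Big(1-\frac{\tau}{\kappa_{\ell^1}}-\frac{r(1+\tau)}{c_0\kappa_{\ell^1_S}}\Big)_+^{-1}. \tag{2}$$

Here $r\gtrsim\sqrt{\log(d)/n}$, $\tau\gg\sqrt{\log(dp)/n}$, and $c_0$ is a tuning constant. The *sensitivity* $\kappa_\ell$ is the minimum of $|\Psi\Delta|_\infty/\ell(\Delta)$ over a cone containing all vectors supported on $S$.

Belloni, Hansen and Newey [BHN] prove a bound of the same type. They bound the sensitivities by sparse singular values, and for strong instruments obtain the rate $\sqrt{s\log(dp)/n}$ when $s^2\log(dp)=o(n)$. These are the best bounds I know for growing $p$ without first-stage sparsity. Two-stage Lasso methods [LFL, Z, GLT] assume a sparse or approximately sparse first stage.

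More is known for fixed $p$. The relevant condition is then $n\lambda/\sqrt d\to\infty$: see Chao and Swanson [CS] for sufficiency, and Mikusheva and Sun [MS] for necessity with one regressor. Schur et al. [S+] recently proved consistency of cross-fold estimators, including sparse ones, with $d\asymp n$ and $p$ fixed.

### What is new

Bound (2) loses in two ways. It measures instrument strength one instrument at a time. It also needs the $\ell_1$ error to be small, even when the goal is an $\ell_2$ bound. We remove both losses.

The table shows the effect for $\sigma=1$ and $r\asymp\sqrt{\log(d)/n}$. In both designs $\Psi^\top\Psi=\lambda I$. The entries for (2) follow by testing the sensitivities on $\Delta=1_S$ in the first design and on a coordinate vector in the second.

| | $\Psi=\sqrt\lambda\,I_p$ | $\Psi$ has orthogonal columns with entries $\pm\sqrt{\lambda/d}$ |
|---|---|---|
| (2) is finite only if | $n\lambda\gtrsim s^2\log p$ | $n\lambda\gtrsim d\log d$ |
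| Theorem 1 applies if | $n\lambda\gtrsim s\log p$ | $n\lambda\gtrsim\sqrt{dh}$ |
| $\ell_2$ bound in (2), at best | $\sqrt{s\log (p)/(n\lambda)}$ | $\sqrt{d\log (d)/(n\lambda)}$ |
| $\ell_2$ bound in Theorem 1 | $\sqrt{s\log (p)/(n\lambda)}$ | $\varepsilon_*(\lambda,h)$ |

For example, with a dense first stage and $\lambda\asymp1$, the admissible number of instruments grows from $n/\log n$ to $n^2/h$.

Theorem 2 treats general losses. Theorem 3 shows that $\varepsilon_*$ is optimal in all of $n,d,p,s,\lambda$, with no logarithmic gap. Theorems 4 and 5 concern confidence sets.

The new rates assume a sub-Gaussian design, which is stronger than the moment conditions of [GR]. Theorem 2(a), which recovers (2), does not. We do not treat the side constraints or bias-corrected bands of [GR].

**Borrowed ideas.** We use the Dantzig selector [CT], split-sample instruments [AK], sorted noise bounds [BLT], and restricted eigenvalues of an unbiased but indefinite Gram matrix [LW]. Our tuning rule is a relative of the scaled Lasso iteration [SZ]. The lower bound uses a random-effects first stage, as in [CI].

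## 2. The estimator and the theorems

### Notation and assumptions

Bold letters denote data matrices and vectors. Put $\|u\|_n^2=n^{-1}\sum_i u_i^2$, $u(b)=\mathbf Y-\mathbf Xb$, $\sigma_n=\|\mathbf U\|_n$ and $\sigma^2=EU^2$. We assume that $n$ is even and $P(U=0)=0$, and set $0/0=0$. For matrices, $|\cdot|_\infty$ is the largest absolute entry. Let $|v|_{(k)}$ be the Euclidean norm of the $k$ largest entries of $v$ in absolute value.

Fix $\alpha\in(0,1/2)$ and $1\le s\le p$. Define $Q=\Psi^\top\Psi$, $\mathcal C=\{\Delta:|\Delta|_1\le5\sqrt s|\Delta|_2\}$, and

$$\lambda_k=\min_{\Delta\in\mathcal C,\,|\Delta|_2=1}|\Psi\Delta|_{(k)}^2,\qquad \lambda=\lambda_d,\qquad \Lambda_j=\max_{|v|_0\le j,\,|v|_2=1}|\Psi v|_2^2,$$

$$H_j=j\log\frac{ep}{\alpha j},\qquad H=H_s,\qquad \delta_j=\sqrt{\Big(\Lambda_j+\frac{d+H_j}{n}\Big)\frac{H_j}{n}}.$$

Note that $\max(s,H_1)\le H\le sH_1$, and that $H\asymp h$ for fixed $\alpha$.

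A vector $A$ is *$K$-sub-Gaussian* if $E\exp((v^\top A)^2/K^2)\le2$ for all unit $v$.

**Condition D($s$).** $Z$ is $K$-sub-Gaussian, every subvector of $X$ of length $s$ is $K$-sub-Gaussian, and $1/2\le EX_k^2\le2$ for all $k$.

The constants $c,C>0$ depend only on $K$. Whenever a sub-Gaussian condition is imposed, we also assume $H\le cn$.

### The estimator

Split the sample into halves $I_1,I_2$, and set

$$\hat\Psi_j=\frac2n\sum_{i\in I_j}Z_iX_i^\top,\qquad \hat\Psi=\frac{\hat\Psi_1+\hat\Psi_2}{2},\qquad \hat Q=\hat\Psi_1^\top\hat\Psi_2,\qquad \hat a=\max_k|\hat\Psi_1e_k|_2.$$

For $u\in\mathbb R^n$ let $m(u)=\frac2n\sum_{i\in I_2}Z_iu_i$ and $g(u)=\hat\Psi_1^\top m(u)$. Thus $g(\mathbf X\Delta)=\hat Q\Delta$. Given $\hat r>0$ and $\theta\ge1$, possibly data dependent, define the seminorms

$$N_0(u)=\max_{l\le d}\frac{|n^{-1}\mathbf Z_l^\top u|}{\hat r\|\mathbf Z_l\|_n},\qquad N_1(u)=\max_{j\le p}\frac{|g(u)|_{(j)}}{\theta\hat a\sqrt{H_j/n}},\qquad N=\max(N_0,N_1).$$

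With $w_k=\|\mathbf X_k\|_n$ and $|b|_w=\sum_kw_k|b_k|$, let

$$b_t\in\arg\min\{|b|_w:\ N(u(b))\le t\}. \tag{3}$$

This is a second-order cone program of polynomial size, because $|g|_{(j)}^2=\min_z\{jz+\sum_k(g_k^2-z)_+\}$.

**Halving rule.** Start at $t_0=\max\{N(\mathbf Y),4\|\mathbf Y\|_n\}$ and halve $t$ until $\|u(b_t)\|_n>t/4$. Call the final value $\hat t$ and put $\hat\beta=b_{\hat t}$.

If a program is infeasible or the rule never stops, put $\hat\beta=0$ and $\hat t=\infty$. Whenever our error bounds apply, the rule stops after at most $1+\log_2(t_0/\sigma_n)$ programs. The estimator does not use $s$, $\sigma$, $\lambda$ or any bound on $\beta$.

### Choice of $\hat r$ and $\theta$

As in [GR], the bounds hold on an event involving only the structural errors' moments:

$$\mathcal G=\{N(\mathbf U)\le\sigma_n\}.$$

The event $\{N_0(\mathbf U)\le\sigma_n\}$ is exactly the one used in [GR], so any of their choices of $\hat r$ can be used. With $\hat r=1$ it always holds, by Cauchy–Schwarz. The next lemma handles $N_1$.

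**Lemma 1.** *We have $P(N_1(\mathbf U)\le\sigma_n)\ge1-\alpha$ in each of the following cases.*

- *(V1) The vector $ZU$ has a symmetric law, and $\theta\ge4\max_{i\in I_2}|\hat\Psi_1^\top Z_i|_\infty/\hat a$.*
- *(V2) $Z$ is centered, $K$-sub-Gaussian and independent of $U$, and $\theta\ge C$.*
- *(V3) $Z$ and $U/\sigma$ are $K$-sub-Gaussian, and $\theta\ge C$.*

No case restricts $X$. Cases (V1) and (V2) allow heavy-tailed errors, and (V1) and (V3) allow heteroskedasticity. Case (V1) is fully data driven. Like the base choice of $\hat r$ in [GR], it costs a square-root logarithmic factor for sub-Gaussian $Z$.

### Error bounds

Under D($s$), Lemma 3 below defines an event $\mathcal E_s$ of probability at least $1-\alpha$.

**Theorem 1.** *Assume D($s$), and let $\xi=s^{-1/2}\min_{|S|=s}|\beta_{S^c}|_1$. Let $\varepsilon$ be either of the following:*

- *(a) $\varepsilon=\theta\delta_s/\lambda$;*
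- *(b) $\varepsilon=\hat r\sqrt{k/\lambda_k}$, for any $k\le d$ with $k\log(ed)+H\le cn\lambda_k$.*

*On $\mathcal G\cap\mathcal E_s$, if $\varepsilon\le c$ and $\xi\le c\sigma_n$, then*

$$|\hat\beta-\beta|_2+s^{-1/2}|\hat\beta-\beta|_1\le C(\sigma_n\varepsilon+\xi).$$

If $\Lambda_s\le A\lambda$, then $\delta_s/\lambda\le\sqrt A\,\varepsilon_*+\varepsilon_*^2$ with $\varepsilon_*=\varepsilon_*(\lambda,H)$. So for $s$-sparse $\beta$ and constant $A,\theta$, part (a) gives the rate in the abstract as soon as $n\lambda\gtrsim H+\sqrt{dH}$.

Part (b) covers the sparse singular value condition of [BHN] and [GR, Assumption SV]. Suppose that every set of $k$ columns of $\Psi$ contains a $k\times k$ submatrix with least singular value at least $\underline\delta$. Suppose also that all $k\times k$ submatrices have norm at most $\bar\delta$, where $k=\lceil400s\bar\delta^2/\underline\delta^2\rceil$.

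Sort a unit vector in $\mathcal C$ and cut it into blocks of size $k$. The norms of the blocks after the first sum to at most $5\sqrt{s/k}\le\underline\delta/(4\bar\delta)$. Using the rows adapted to the first block gives $\sqrt{\lambda_k}\ge\frac34\underline\delta-\frac14\underline\delta$. Thus (b) gives the rate $\hat r\sqrt s\,\bar\delta/\underline\delta^2$ of [BHN]. For strong instruments and $\hat r\lesssim\sqrt{\log(dp)/n}$, it needs only $n\gtrsim s\log(dp)$ in place of $n\gg s^2\log(dp)$.

For general losses, let $EX_k^2=EZ_l^2=1$, $S=\operatorname{supp}\beta$ and $0<\tau\le1/2$. Let $\mathcal A$ be the event that $|\hat\Psi-\Psi|_\infty\le\tau$ and that all $\|\mathbf X_k\|_n^2$ and $\|\mathbf Z_l\|_n^2$ lie in $[1-\tau,1+\tau]$. It contains the event $\mathcal G_{A1}$ on which (2) is proved. For a nonnegative, positively homogeneous $\ell$, put

$$\kappa_\ell(M)=\inf\big\{|M\Delta|_\infty:\ \ell(\Delta)=1,\ \sqrt{1-\tau}\,|\Delta_{S^c}|_1\le\sqrt{1+\tau}\,|\Delta_S|_1\big\}.$$

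Write $\kappa_1$ when $\ell$ is the $\ell_1$ norm.

**Theorem 2.** *The following hold on $\mathcal G\cap\mathcal A$.*

*(a) If $\kappa_1(\Psi)\ge\tau+12\hat r$, then*

$$\ell(\hat\beta-\beta)\le\frac{10\sqrt{1+\tau}\;\hat r\sigma_n}{\kappa_\ell(\Psi)\,(1-\tau/\kappa_1(\Psi))}.$$

*(b) Under D(1) and on $\mathcal E_1$, if $\theta\delta_1\le c\kappa_1(Q)$, then $\ell(\hat\beta-\beta)\le C\theta\sigma_n\delta_1/\kappa_\ell(Q)$.*

Our cone is contained in that of [GR] for every $c_0$, and on it $|\Delta|_1\le3|\Delta_S|_1$. Hence finiteness of (2) forces $\kappa_1(\Psi)>\tau+r/(3c_0)$. For fixed $c_0$, part (a) therefore recovers (2) up to constants in the bound and in its side condition.

Part (b) extends this type of result to many weak instruments. For $Q=\lambda I$ and constant $\theta$, it gives $|\hat\beta-\beta|_\infty\lesssim\sigma_n\varepsilon_*(\lambda,H_1)$.

### Optimality

Let $\mathcal P(\nu,\sigma)$ be the set of centered, jointly Gaussian models (1) with $Z\sim N(0,I_d)$, $EU^2=\sigma^2$, $|\beta|_0\le s$, condition D($s$) for $K=2$, and $\nu/2\le\lambda\le\Lambda_s\le2\nu$.

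**Theorem 3.** *There are universal $c,C>0$ such that, for all $n$, $1\le s\le p$, $d\ge Ch$ and $0<\nu\le1/4$,*

$$\inf_{\tilde\beta}\ \sup_{P\in\mathcal P(\nu,\sigma)}P\Big(|\tilde\beta-\beta|_2\ge c\sigma\min\{\varepsilon_*(\nu,h),1\}\Big)\ge\frac15 .$$

The proof also shows that the class is empty unless $d\gtrsim h$. Any point of a confidence set is an estimator. So every set with coverage $0.9$ on this class has diameter at least $c\sigma\min\{\varepsilon_*,1\}$, with probability at least $0.1$ under some $P$ in the class.

### Identification-robust confidence sets

As in [GR], the user now supplies a bound $s\ge|\beta|_0$. Let $\mathcal T$ be the family of subsets of $\{1,\dots,p\}$ of size $\min(2s,p)$. Let $\hat P_T$ be the orthogonal projector onto $\hat\Psi_1\mathbb R^T$, and put $R(u)=\max_{T\in\mathcal T}|\hat P_Tm(u)|_2$. For a large enough $C_1=C_1(K)$, define

$$\hat C=\big\{b:\ |b|_0\le s,\ R(u(b))\le C_1\sqrt{H/n}\,\|u(b)\|_n\big\}.$$

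For a tractable set, we use the semidefinite relaxation of [dA+]:

$$L(M)=\min\Big\{\operatorname{tr}(MW):\ W\succeq0,\ \operatorname{tr}W=1,\ \sum_{j,k}|W_{jk}|\le25s\Big\}.$$

It satisfies $\lambda_{\min}(Q)\le L(Q)\le\lambda$. Put $\hat\varepsilon=6\theta\hat a\sqrt{H/n}/L(\hat Q)$, and check whether

$$L(\hat Q)>0,\qquad 70\sqrt s\,\hat\varepsilon\le1,\qquad w_k^2\in[1/3,3]\text{ for all }k. \tag{4}$$

If (4) holds, let $\hat B$ be the Euclidean ball with center $\hat\beta$ and radius $2\hat t\hat\varepsilon$. Otherwise let $\hat B=\mathbb R^p$.

**Theorem 4.** *Let $\beta$ be $s$-sparse.*

*(a) Suppose $Z$ and $U/\sigma$ are $K$-sub-Gaussian. Then $P(\beta\in\hat C)\ge1-\alpha$, with no assumption on $X$.*

*Let $\lambda^\circ=\min\{|\Psi v|_2^2:|v|_0\le2s,\ |v|_2=1\}$, so that $\lambda^\circ\ge\lambda$. If also D($s$) holds and $\varepsilon_*(\lambda^\circ,H)\le c$, then with probability at least $1-2\alpha$,*

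$$\beta\in\hat C\quad\text{and}\quad\operatorname{diam}\hat C\le C\sigma\varepsilon_*(\lambda^\circ,H).$$

*(b) On $\mathcal G$ we have $\beta\in\hat B$, with no assumption on $X$. Under D(1) and on $\mathcal G\cap\mathcal E_1$, if $\theta s\delta_1\le cL(Q)$, then the radius of $\hat B$ is at most $C\theta\sigma_n\delta_s/L(Q)$.*

Part (a) has no condition number assumption. Together with Theorem 3, it establishes the minimax rate in the abstract.

If $L(Q)\asymp\Lambda_s$ and $\theta$ is constant, $\hat B$ also has optimal radius. But it needs $\sqrt s\,\varepsilon_*\lesssim1$, with $sH_1$ in place of $H$. The last theorem shows that this factor reflects a computational barrier.

The *planted clique hypothesis* states that, for each fixed $a<1/2$, every randomized polynomial-time test has advantage $o(1)$ in distinguishing $G(p,1/2)$ from the same graph with a random planted clique of size $\lfloor p^a\rfloor$. As in [BBH], algorithms may use real arithmetic and sample from Gaussian laws.

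**Theorem 5.** *Assume the planted clique hypothesis. Fix $a\in(1/3,1/2)$, and let $s=\lfloor p^a\rfloor$, $d=p$ and $n=2p$. Under $P_0$, let $Z$, $V$ and $Y$ be independent standard Gaussians, and let*

$$X=\mu Z+V,\qquad n\mu^2=\frac{(s-1)^2}{450\log p}.$$

*Consider a polynomial-time procedure that outputs a ball of radius $\hat R\in[0,\infty]$. Suppose it has coverage at least $0.9$ in all Gaussian models (1) with $Z\sim N(0,I)$ and $s$-sparse $\beta$. Then $P_0(\hat R=\infty)\ge0.9-o(1)$.*

Under $P_0$ we have $Q=\mu^2I$ and $\varepsilon_*=p^{(1-3a)/2+o(1)}\to0$. So $\hat\beta$ is consistent and $\hat C$ shrinks, while every tractable robust ball is usually infinite. For any $b<1/2$, taking $a$ close to $1/2$ gives $s^b\varepsilon_*\to0$. Hence the exponent in the condition $\sqrt s\,\varepsilon_*\lesssim1$ cannot be lowered.

## 3. Three lemmas

We use one standard fact. It follows from Bernstein's inequality for products of sub-Gaussian variables and a union bound over $1/4$-nets [V, Lemma 2.7.7, Theorem 2.8.1, Section 4.4].

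**Fact B.** Let $(A_i,B_i)_{i\le m}$ be i.i.d. pairs of $2K$-sub-Gaussian vectors of dimensions $a$ and $b$. The two members of a pair may be dependent. For $x>0$ and $y=(a+b+x)/m$, with probability at least $1-2e^{-x}$,

$$\Big\|\frac1m\sum_iA_iB_i^\top-E[A_1B_1^\top]\Big\|_{\rm op}\le C(\sqrt y+y).$$

### Proof of Lemma 1

Suppose $E\exp(\zeta_k^2)\le2$ for $k\le p$. By Markov's inequality, $\sum_k\exp(\zeta_k^2)\le ep/\alpha$ with probability at least $1-2\alpha/e\ge1-3\alpha/4$. On this event, Jensen's inequality applied to the $j$ largest entries gives

$$|\zeta|_{(j)}^2\le H_j\qquad\text{for all }j\le p. \tag{5}$$

Condition on the first half of the sample. Write $A_{ik}=(\hat\Psi_1^\top Z_i)_k$ and $g=g(\mathbf U)$, so that $g_k=\frac2n\sum_{i\in I_2}A_{ik}U_i$.

*(V1).* Let $T_k=\sum_{I_2}A_{ik}U_i/(\sum_{I_2}A_{ik}^2U_i^2)^{1/2}$. Given the absolute values of its terms, $T_k$ is a normalized Rademacher sum. Hence $E\exp(T_k^2/4)\le\sqrt2$. Also $|g_k|\le2\max_{i\in I_2}|A_{ik}|\,\sigma_n|T_k|/\sqrt n$. Apply (5) with $\zeta_k=T_k/2$.

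*(V2).* Given also $\mathbf U$, each $g_k$ is $C\hat a\sigma_n/\sqrt n$-sub-Gaussian. Apply (5).

*(V3).* Bernstein's inequality gives $P(|g_k|>x\hat a\sigma)\le2e^{-cnx^2}$ for $0\le x\le1$. Hence $g_k1\{|g_k|\le\hat a\sigma\}$ is $C\hat a\sigma/\sqrt n$-sub-Gaussian, and (5) applies to these truncated variables. The unconditional probability that some $g_k$ is truncated, or that $\sigma_n<\sigma/2$, is at most $2(p+1)e^{-cn}$. This is at most $\alpha/4$ when $H/n$ is small enough. ∎

### The halving rule

Let $D=\{\Delta:|\beta+\Delta|_w\le|\beta|_w\}$. The next lemma shows that self-tuning only requires control of $\|\mathbf X\Delta\|_n$, rather than of $|\Delta|_1$.

**Lemma 2.** *Suppose that $\mathcal G$ holds, all $w_k>0$, and*

$$\|\mathbf X\Delta\|_n\le\max\{N(\mathbf X\Delta)/8,\ \sigma_n/4\}\qquad\text{for all }\Delta\in D. \tag{6}$$

*Then $\sigma_n\le\hat t\le9\sigma_n$, $\hat\beta-\beta\in D$, and $N(\mathbf X(\hat\beta-\beta))\le\hat t+\sigma_n\le10\sigma_n$.*

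*Proof.* Let $t\ge\sigma_n$. Then $\beta$ is feasible in (3), so a solution $b_t$ exists and $b_t-\beta\in D$. The triangle inequality gives $N(\mathbf X(b_t-\beta))\le t+\sigma_n$. Since $\sigma_n/4\le(t+\sigma_n)/8$, condition (6) yields

$$\big|\,\|u(b_t)\|_n-\sigma_n\big|\le(t+\sigma_n)/8. \tag{7}$$

Suppose $t_0<\sigma_n$. Then $0$ is feasible at $t=\sigma_n$, so $b_{\sigma_n}=0$. By (7), $\|\mathbf Y\|_n\ge3\sigma_n/4$, and so $t_0\ge3\sigma_n$, a contradiction.

The halving sequence therefore contains some $t\in[\sigma_n,2\sigma_n)$. At that value, (7) gives $\|u(b_t)\|_n\ge(7\sigma_n-t)/8>t/4$. So the rule stops there or earlier, and $\hat t\ge\sigma_n$.

Finally, (7) at $\hat t$ gives $\hat t/4<\sigma_n+(\hat t+\sigma_n)/8$, that is, $\hat t<9\sigma_n$. ∎

### Concentration of the design

**Lemma 3.** *Under D($s$), there is an event $\mathcal E_s$ of probability at least $1-\alpha$ on which the following hold for all $T\in\mathcal T$ and all unit vectors $u,v$ supported on $T$.*

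1. *$\|\mathbf Xv\|_n\le C$, and $w_k^2\in[1/3,3]$ for all $k$.*
2. *$|\hat\Psi_1u|_2\le|\Psi u|_2+C\sqrt{(d+H)/n}$.*
3. *$|u^\top(\hat Q-Q)v|\le C\sqrt{H/n}\,\big(|\Psi u|_2+|\Psi v|_2+\sqrt{(d+H)/n}\big)$.*
4. *For every $1\le k\le d$ with $k\log(ed)\le n$, we have $|(\hat\Psi-\Psi)v|_{(k)}\le C\sqrt{(k\log(ed)+H)/n}$ and $\max_l\|\mathbf Z_l\|_n\le C$.*

*Proof.* Each $T$ is a union of two sets of size $s$. So $X_T$ is $2K$-sub-Gaussian, and $|\mathcal T|\le(ep/s)^{2s}\le\alpha e^{2H}$. With $x=2H+3$, one application of Fact B to all $T$ fails with probability at most $2e^{-3}\alpha<\alpha/10$. We make six applications, each with at most this failure probability.

*Item 1.* Take $A=B=X_T$. The deviation is at most $C\sqrt{H/n}\le1/6$.

*Item 2.* If $d\le n$, take $A=Z$ and $B=X_T$ on $I_1$. If $d>n$, take $A=B=Z$, which gives $\|\frac2n\sum_{I_1}Z_iZ_i^\top\|_{\rm op}\le Cd/n$. Cauchy–Schwarz and item 1 then give $|\hat\Psi_1u|_2\le C\sqrt{d/n}$.

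*Item 3.* We have the identity

$$u^\top(\hat Q-Q)v=(\Psi v)^\top(\hat\Psi_1-\Psi)u+(\hat\Psi_1u)^\top(\hat\Psi_2-\Psi)v.$$

For the first term, apply Fact B on $I_1$, with $B=X_T$ and $A$ the projection of $Z$ onto $\Psi\mathbb R^T$. This space has dimension at most $2s$, so the term is at most $C\sqrt{H/n}\,|\Psi v|_2$ in absolute value.

For the second term, condition on the first half. Apply Fact B on $I_2$, with $B=X_T$ and $A$ the projection of $Z$ onto $\hat\Psi_1\mathbb R^T$. The term is at most $C\sqrt{H/n}\,|\hat\Psi_1u|_2$ in absolute value. Now use item 2.

*Item 4.* For each set $J$ of $k$ instruments, take $A=Z_J$, $B=X_T$ and $x=2H+3+k\log(ed)$. The union bound over $J$ and $k$ costs a factor at most $\sum_{k\ge1}d^k(ed)^{-k}<1$. Lastly, take $A=B=Z_l$ and $x=2H+3+\log d$, with a union bound over $l$. ∎

In particular,

$$\hat a\sqrt{H/n}\le C\delta_s\ \text{ on }\mathcal E_s,\qquad\quad \hat a\sqrt{H_1/n}+|\hat Q-Q|_\infty\le C\delta_1\ \text{ on }\mathcal E_1. \tag{8}$$

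## 4. Proofs of the error bounds

### Proof of Theorem 1

Put $\|\Delta\|=|\Delta|_2+|\Delta|_1/\sqrt s$, so that $\|\Delta\|\le6|\Delta|_2$ on $\mathcal C$.

Sort the entries of $\Delta$ by decreasing absolute value, and cut them into blocks $v_1,v_2,\dots$ of size $s$. Since $|v_{j+1}|_2\le|v_j|_1/\sqrt s$,

$$\Delta=\sum_jv_j,\qquad |v_j|_0\le s,\qquad \sum_j|v_j|_2\le\|\Delta\|. \tag{9}$$

Any two blocks are supported on a common $T\in\mathcal T$. Items 1 and 3 of Lemma 3 therefore give, for every $\Delta$,

$$\|\mathbf X\Delta\|_n\le C\|\Delta\|,\qquad |\Delta^\top(\hat Q-Q)\Delta|\le C\delta_s\|\Delta\|^2. \tag{10}$$

Also by (9), $\Delta^\top\hat Q\Delta\le\|\Delta\|\,|\hat Q\Delta|_{(s)}$. Since $\hat Q\Delta=g(\mathbf X\Delta)$, we obtain the deterministic inequality

$$\Delta^\top\hat Q\Delta\le6\theta\hat a\sqrt{H/n}\;|\Delta|_2\,N(\mathbf X\Delta)\qquad(\Delta\in\mathcal C). \tag{11}$$

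We claim that

$$|\Delta|_2\le C\varepsilon N(\mathbf X\Delta)\qquad(\Delta\in\mathcal C). \tag{12}$$

In case (a), $\delta_s\le c\lambda$. So (10) gives $\Delta^\top\hat Q\Delta\ge\lambda|\Delta|_2^2/2$ on $\mathcal C$. Now (11) and (8) give (12).

In case (b), $\lambda_k\le\Lambda_s\le C$ by D($s$), so $k\log(ed)\le n$ for $c$ small enough. Item 4 of Lemma 3 and (9) give, on $\mathcal C$,

$$\tfrac12\sqrt{\lambda_k}\,|\Delta|_2\le|\hat\Psi\Delta|_{(k)}\le\sqrt k\,|\hat\Psi\Delta|_\infty\le C\sqrt k\,\hat r\,N_0(\mathbf X\Delta).$$

This proves (12).

Now let $\Delta\in D$, and let $S$ attain the minimum in the definition of $\xi$. The triangle inequality gives $|\Delta_{S^c}|_w\le|\Delta_S|_w+2|\beta_{S^c}|_w$. The ratio of any two weights is at most $3$, so

$$|\Delta|_1\le4\sqrt s\,|\Delta|_2+6\sqrt s\,\xi. \tag{13}$$

If $\Delta\notin\mathcal C$, then (13) forces $|\Delta|_2<6\xi$ and hence $\|\Delta\|\le36\xi$. Together with (12), this gives

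$$\|\Delta\|\le\max\{C\varepsilon N(\mathbf X\Delta),\ 36\xi\}\qquad(\Delta\in D). \tag{14}$$

For $c$ small enough, (10) and (14) imply (6). By Lemma 2, $\hat\beta-\beta\in D$ and $N(\mathbf X(\hat\beta-\beta))\le10\sigma_n$. Substituting in (14) proves the theorem. ∎

### Proof of Theorem 2

On $\mathcal A$, every $\Delta\in D$ lies in the cone that defines $\kappa_\ell$. Moreover, $\|\mathbf X\Delta\|_n\le\sqrt{1+\tau}\,|\Delta|_1$.

*(a)* For $\Delta\in D$,

$$\sqrt{1+\tau}\;\hat r\,N(\mathbf X\Delta)\ge|\hat\Psi\Delta|_\infty\ge|\Psi\Delta|_\infty-\tau|\Delta|_1\ge\Big(1-\frac{\tau}{\kappa_1(\Psi)}\Big)|\Psi\Delta|_\infty .$$

The right side is at least $(\kappa_1(\Psi)-\tau)|\Delta|_1\ge12\hat r|\Delta|_1$. Hence $\|\mathbf X\Delta\|_n\le(1+\tau)N(\mathbf X\Delta)/12$, which gives (6). Apply Lemma 2, the display above, and $\ell(\Delta)\le|\Psi\Delta|_\infty/\kappa_\ell(\Psi)$.

*(b)* By (8) and the hypothesis, for $\Delta\in D$,

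$$C\theta\delta_1N(\mathbf X\Delta)\ge|\hat Q\Delta|_\infty\ge|Q\Delta|_\infty-C\delta_1|\Delta|_1\ge\tfrac12|Q\Delta|_\infty\ge\tfrac12\kappa_1(Q)|\Delta|_1.$$

This gives (6) for $c$ small enough. Conclude as in (a). ∎

## 5. Proof of Theorem 3

**Step 1: a packing.** There is a set $\mathcal V$ of $M\ge2$ unit $s$-sparse vectors with pairwise distances at least $1/2$ and $\log M\ge c_1h$, for a universal $c_1>0$. For $s\le p/8$ this is the sparse Varshamov–Gilbert bound. For $s>p/8$ we have $h\le s\log(8e)$, and a packing of the unit sphere of $\mathbb R^s$ suffices.

For any model in the class, $\Psi\mathcal V$ is a $\sqrt{\nu/8}$-separated subset of a ball of radius $\sqrt{2\nu}$ in $\mathbb R^d$. So $M\le9^d$, and the class is empty unless $d\gtrsim h$.

**Step 2: a prior.** Fix $t\in(0,1]$, and draw $b$ uniformly from $t\mathcal V$. Independently, draw $\Pi\in\mathbb R^{d\times p}$ with i.i.d. $N(0,\nu/d)$ entries. Put

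$$B=\begin{pmatrix}I_p\\ b^\top\end{pmatrix},\qquad \begin{pmatrix}X\\ Y\end{pmatrix}=B\Pi^\top Z+W,\qquad W\sim N(0,\,I_{p+1}-\nu BB^\top),$$

where $W$ is independent of $Z\sim N(0,I_d)$. The covariance of $W$ is positive definite, since $\nu\|BB^\top\|_{\rm op}\le1/2$. Subtracting $\nu BB^\top$ makes the prior-averaged covariance of $(X,Y)$ independent of $b$. This keeps the bound sharp when $d\gg n$.

Since $(-b^\top,1)B=0$, the error $U=Y-X^\top b=(-b^\top,1)W$ is independent of $Z$ and has variance $1+t^2$. So (1) holds with $\beta=b$ and $\Psi=\Pi$. Also $E[XX^\top]=\Pi^\top\Pi+(1-\nu)I$.

Call $\Pi$ *good* if $\|\Pi_T^\top\Pi_T/\nu-I\|_{\rm op}\le1/72$ for all $T\in\mathcal T$, where $\Pi_T$ consists of the columns in $T$. Apply Fact B to the rows of $\sqrt{d/\nu}\,\Pi_T$ with $x=2h+4$. Since $|\mathcal T|\le e^{2h}$ and $d\ge Ch$, the matrix $\Pi$ is good with probability at least $1-2e^{-4}>19/20$.

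For good $\Pi$, (9) gives $\big||\Pi\Delta|_2^2/\nu-|\Delta|_2^2\big|\le|\Delta|_2^2/2$ on $\mathcal C$. Condition D($s$) holds with $K=2$. After multiplying $Y$ by the known factor $\sigma/\sqrt{1+t^2}$, the model lies in $\mathcal P(\nu,\sigma)$.

**Step 3: the divergence.** Let $\bar P_b$ be the law of the sample with $\Pi$ integrated out. Given $\mathbf Z$, the stacked rows of $[\mathbf X,\mathbf Y]$ are centered Gaussian with covariance

$$I+\Gamma\otimes BB^\top,\qquad \Gamma=\nu\,(\mathbf Z\mathbf Z^\top/d-I_n).$$

Let $\gamma_1,\dots,\gamma_n\ge-1/4$ be the eigenvalues of $\Gamma$. In its eigenbasis, the rows $(x,y)$ are independent. The row with eigenvalue $\gamma$ satisfies

$$x\sim N(0,(1+\gamma)I_p),\qquad y\mid x\sim N\Big(\frac{\gamma\,b^\top x}{1+\gamma},\ 1+z\Big),\qquad z=\frac{\gamma t^2}{1+\gamma}\ge-\frac13 .$$

When $b=0$, the law of $x$ is the same and $y\mid x\sim N(0,1)$. We have $z-\log(1+z)\le z^2\le\frac43t^2\gamma^2/(1+\gamma)$. So this row contributes a Kullback–Leibler divergence of

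$$\frac12\Big(\frac{t^2\gamma^2}{1+\gamma}+z-\log(1+z)\Big)\le\frac76\,\frac{t^2\gamma^2}{1+\gamma}\le2t^2\min(\gamma^2,|\gamma|).$$

Direct computation gives

$$E\sum_i\gamma_i^2=E\|\Gamma\|_F^2=\frac{\nu^2n(n+1)}d,\qquad E\sum_i|\gamma_i|\le\nu\Big(\frac{E\operatorname{tr}\mathbf Z\mathbf Z^\top}{d}+n\Big)=2n\nu.$$

Therefore

$$\mathrm{KL}(\bar P_b\,\|\,\bar P_0)\le4t^2\min\Big(\frac{n^2\nu^2}{d},\ n\nu\Big)\le\frac{16t^2h}{\varepsilon_*(\nu,h)^2}.$$

**Step 4: Fano's inequality.** Take $t=c_2\min\{\varepsilon_*(\nu,h),1\}$, with $c_2\le1$ and $16c_2^2<c_1/6$. The mutual information between $b$ and the sample is at most $\max_b\mathrm{KL}(\bar P_b\|\bar P_0)<\frac16\log M$.

If some decoder recovered $b$ with probability at least $3/4$, data processing would bound this information below by the binary divergence $\mathrm{kl}(3/4,1/M)$. That divergence is at least $\frac16\log M$ for every $M\ge2$. So every decoder errs with probability greater than $1/4$.

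Decode an estimator $\tilde\beta$ by the nearest point of $t\mathcal V$. An error implies $|\tilde\beta-b|_2\ge t/4$. With probability at least $1/4-1/20=1/5$, an error occurs and $\Pi$ is good. Hence the error probability is at least $1/5$ for some $b$ and some good $\Pi$. Rescaling by $\sigma/\sqrt{1+t^2}\ge\sigma/\sqrt2$ finishes the proof. ∎

## 6. Proof of Theorem 4

*(a)* Condition on the first half. Apply Fact B on $I_2$, with $A$ the projection of $Z$ onto $\hat\Psi_1\mathbb R^T$, $B=U/\sigma$ and $x=2H+3$. Apply it also to the full sample with $A=B=U/\sigma$. With probability at least $1-\alpha$,

$$R(\mathbf U)\le C\sigma\sqrt{H/n}\qquad\text{and}\qquad\sigma/2\le\sigma_n\le2\sigma.$$

Then $\beta\in\hat C$ if $C_1$ is large enough. No property of $X$ was used.

Now intersect this event with $\mathcal E_s$. Let $b\in\hat C$ with $\Delta=b-\beta\ne0$. Then $v=\Delta/|\Delta|_2$ is supported on some $T\in\mathcal T$. Put

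$$q=|\Psi v|_2\ge\sqrt{\lambda^\circ},\qquad \eta=\sqrt{H/n}\,\big(q+\sqrt{(d+H)/n}\big).$$

With $\varepsilon_*=\varepsilon_*(\lambda^\circ,H)$, we have $\eta/q^2\le\varepsilon_*+\varepsilon_*^2\le2\varepsilon_*$. Both $b$ and $\beta$ lie in $\hat C$, so item 1 of Lemma 3 gives

$$R(\mathbf X\Delta)\le C_1\sqrt{H/n}\,(2\sigma_n+C|\Delta|_2).$$

Items 3 and 2 of that lemma now give

$$(q^2-C\eta)|\Delta|_2\le v^\top\hat Q\Delta=(\hat\Psi_1v)^\top m(\mathbf X\Delta)\le|\hat\Psi_1v|_2\,R(\mathbf X\Delta)\le C\eta\,(\sigma+|\Delta|_2).$$

Divide by $q^2$. For $\varepsilon_*\le c$, we obtain $|\Delta|_2\le C\sigma\varepsilon_*$.

*(b)* If (4) fails, coverage is trivial. Suppose it holds. The derivation of (13) used only the bounds on the weights, and here $\xi=0$. So $D\subset\mathcal C$.

For a unit $\Delta\in\mathcal C$, the matrix $\Delta\Delta^\top$ is feasible in the definition of $L$. Hence (11) gives $|\Delta|_2\le\hat\varepsilon N(\mathbf X\Delta)$ on $\mathcal C$. It follows that, for $\Delta\in D$,

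$$\|\mathbf X\Delta\|_n\le\sqrt3\,|\Delta|_1\le5\sqrt{3s}\,\hat\varepsilon\,N(\mathbf X\Delta)\le N(\mathbf X\Delta)/8.$$

On $\mathcal G$, Lemma 2 gives $|\hat\beta-\beta|_2\le\hat\varepsilon(\hat t+\sigma_n)\le2\hat t\hat\varepsilon$. This proves coverage. It also bounds the radius by $18\sigma_n\hat\varepsilon$.

On $\mathcal E_1$, the weights satisfy (4). By (8) and the hypothesis, $L(\hat Q)\ge L(Q)-Cs\delta_1\ge L(Q)/2$. Item 2 of Lemma 3 gives $\hat a^2\le C(\Lambda_1+(d+H_1)/n)$. Since $H_1\le H\le sH_1$,

$$\hat\varepsilon\le C\theta\min(\delta_s,\sqrt s\,\delta_1)/L(Q).$$

So (4) holds for $c$ small enough, and the radius bound follows. ∎

## 7. Proof of Theorem 5

We turn a planted clique into a sparse direction that the instruments do not identify. Step 1 follows [MW, BBH]. Step 3 is the classical argument that valid sets must be unbounded under non-identification [D]. A related barrier for certifying restricted isometries appears in [WBP].

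Let $T$ be the planted clique, with $T=\emptyset$ under the null. Let $J_T$ be the $p\times p$ matrix with entries $1\{i\ne j,\ i,j\in T\}$.

**Step 1: from the graph to a Gaussian matrix.** Put $\gamma=1/(5\sqrt{\log p})$, and let $\phi_\gamma$ be the $N(\gamma,1)$ density. For each $i<j$, draw $W_{ij}$ from $\phi_\gamma$ if $ij$ is an edge. Otherwise draw it, by rejection sampling, from the density $(2\phi_0-\phi_\gamma)_+/(1+\eta)$. Here, for large $p$,

$$\eta=\int(\phi_\gamma-2\phi_0)_+\le P\Big(N(0,1)>\frac{\log2}{\gamma}-\frac\gamma2\Big)\le p^{-4}.$$

Inside the clique, $W_{ij}\sim N(\gamma,1)$. Elsewhere its law is the equal mixture of the two densities, which is within total variation $\eta$ of $N(0,1)$.

Draw independent standard normals $\zeta_{ij}$ for $i\le j$, and set

$$M_{ij}=-\frac{W_{ij}+\zeta_{ij}}{\sqrt2},\qquad M_{ji}=-\frac{W_{ij}-\zeta_{ij}}{\sqrt2}\quad(i<j),\qquad M_{ii}=\zeta_{ii}.$$

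Up to total variation $p^{-2}$, we have $M=G-\gamma J_T/\sqrt2$, where $G$ has i.i.d. standard normal entries.

**Step 2: from the matrix to a sample.** Draw independent standard Gaussian arrays $\mathbf Z,G'\in\mathbb R^{n\times p}$ and $\mathbf Y\in\mathbb R^n$. With probability at least $1-e^{-n/2}$, we have $\|\mathbf Z\|_{\rm op}\le3\sqrt n$. On that event set

$$\mathbf X=\mu\mathbf Z+\frac{\mathbf ZM}{3\sqrt n}+\Big(I_n-\frac{\mathbf Z\mathbf Z^\top}{9n}\Big)^{1/2}G',$$

and otherwise set $\mathbf X=0$.

Given $\mathbf Z$, the terms involving $G$ and $G'$ sum to a standard Gaussian matrix. Also $\mu=\gamma(s-1)/(3\sqrt{2n})$. So, up to total variation $o(1)$, we have produced $n$ independent observations from the law $P_T$ under which

$$X=\Psi_T^\top Z+V,\qquad \Psi_T=\mu\Big(I-\frac{J_T}{s-1}\Big),$$

with $Z,V,Y$ independent standard Gaussians. For $T=\emptyset$ this is $P_0$.

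**Step 3: the test.** If $|T|=s$, then $\Psi_T1_T=0$. So under $P_T$, every $\beta=t1_T$ is $s$-sparse and satisfies (1) with a Gaussian error.

Let $\tilde b$ be the center of the reported ball. Coverage gives $P_T(|\tilde b|_2+\hat R\ge t\sqrt s)\ge0.9$ for every $t>0$. Letting $t\to\infty$ gives $P_T(\hat R=\infty)\ge0.9$.

Consider the polynomial-time test that declares a clique when $\hat R=\infty$. It does so with probability at least $0.9-o(1)$ when a clique is planted. Under the null, it does so with probability $P_0(\hat R=\infty)+o(1)$. The planted clique hypothesis therefore forces $P_0(\hat R=\infty)\ge0.9-o(1)$. ∎
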